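\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\renewcommand{\paragraph}[1]{\medbreak\noindent{\bf #1}}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\loss}{\mathcal{L}}
\newcommand{\Dgm}{\operatorname{Dgm}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\Hgr}{{\sf H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Topological Optimization with Exact Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A big step changes a filtration so that a chosen point of its persistence diagram lands on a prescribed target. Nigmetov and Morozov found such steps for one coordinate of one point, and combined them heuristically. We determine which matchings, of any number of points with distinct coordinates, can be solved by a single step on every complex. The condition involves only the dimensions and the order of births and deaths, two points at a time. When it holds, we compute a shortest such step in cubic time. For one point with an arbitrary target, linear time and any reduction suffice. Without the condition, the problem is NP-hard already for two points. For arbitrary targets, we obtain a descent method whose number of steps is bounded independently of the complex.
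\end{abstract}

\maketitle

\section{Introduction}

Many losses in topological optimization come from a matching: points $p_1,\dots,p_k$ in the persistence diagram of a function $f$ are given targets $q_1,\dots,q_k$, and one minimizes $\sum_i\|p_i-q_i\|^2$; see the survey~\cite{survey}. The gradient of this loss moves only two simplices per point. Where values coincide, the generalized gradient involves all orders of the tied simplices~\cite{LCLO}.

Nigmetov and Morozov~\cite{NM} showed how to go much farther in one step when $k=1$. To change a birth or a death value, it is enough to move a \emph{critical set} of simplices, which can be read in linear time from the matrices of the lazy reduction. They prove that the critical sets for birth and death are consistent with each other while the point has multiplicity one. For several points they send each simplex to the farthest value prescribed to it. They leave open a principled way to combine the points, guarantees of convergence, and compatibility with clearing.

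Later work has clarified how the pairs obstruct one another. The depth poset of Edelsbrunner et al.~\cite{depth,depth2} records the dependencies between their cancellations. Le\'skiewicz et al.~\cite{forbidden} use it to give a sufficient condition for bringing one pair to the diagonal while the others stay in place. Franc and Virk~\cite{FV} give conditions on the barcode under which a death simplex keeps its role after a perturbation. Weighill and Zhou~\cite{WZ} spread the gradient over cochains by changing the loss. None of these results says when several points can be sent to prescribed targets at once.

\paragraph{Approach.}
We call a step from $f$ to $g$ \emph{exact} if, as the function travels along the segment from $f$ to $g$, every $p_i$ travels along the segment to $q_i$. With learning rate $t$, such a step multiplies the loss of the matching by $(1-t)^2$.

We find exact steps without following the pairing through transpositions. A chain and a cochain together certify that a point belongs to the diagram, and the certificate is a system of linear inequalities on the function. If it holds at both ends of a segment, it holds throughout. The work lies in choosing the chains and cochains, depending on the targets, so that the inequalities of different points do not contradict each other.

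\paragraph{}%
We make four {\bf contributions}:
\begin{enumerate}
\item We solve the problem for one point and an arbitrary target in linear time (Corollary~\ref{cor:singleton}). The point may have any multiplicity, and the reduction need not be lazy and may use clearing.
\item Our main result, Theorem~\ref{thm:main}, characterizes the matchings that have an exact step on every complex, assuming for the necessity that the coordinates of the $p_i$ are distinct. For points of one positive dimension, the conditions are that nested bars stay nested, that no two bars trade places at both ends, and that no birth overtakes a later death. The theorem also covers dimension zero and mixed dimensions, and it constructs a shortest exact step.
\item We show that on a given complex it is NP-hard to decide whether two points can be brought to their targets by a short step, or whether their loss can be decreased locally (Theorem~\ref{thm:hard}).
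\item For an arbitrary matching, we combine the points by an isotonic regression. The resulting step decreases the loss for every learning rate in $(0,1]$, unless it is zero. The iteration stops after a number of steps bounded in terms of $k$ alone (Theorem~\ref{thm:combined}).
\end{enumerate}

The special role of nested bars goes back to Cohen-Steiner, Edelsbrunner, and Morozov~\cite{vineyards}, who found which single transpositions can switch the pairing. Our characterization can be viewed as a counterpart of their analysis for large motions of a part of the diagram. The closest hardness result is that of Attali et al.~\cite{ABDGL} on homological simplification. It prescribes all the homology of a subcomplex, whereas we prescribe two points and leave the rest free.

\section{Background}

We refer to~\cite{EH} for persistent homology and recall only what the proofs use.

\paragraph{Persistent homology.}
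Let $K$ be a simplicial complex with $n$ simplices. A simplex counts as its own face. A function $f:K\to\RR$ is \emph{monotone} if $f(\rho)\le f(\rho')$ whenever $\rho$ is a face of $\rho'$. We fix such an $f$ and a total order $<$ on $K$ that refines both its values and the face relation. Coefficients lie in a field, whose operations take unit time. We write $x[\rho]$ for a coefficient of a chain or cochain $x$. Its \emph{first} and \emph{last} simplices are those of its support.

Persistence produces disjoint \emph{pairs} $\alpha=(\sigma_\alpha,\tau_\alpha)$ of a \emph{birth} simplex and a later \emph{death} simplex. The dimension of the pair is $\dim\sigma_\alpha=\dim\tau_\alpha-1$. The diagram $\Dgm(f)$ is the multiset of the points $(b,d)=(f(\sigma_\alpha),f(\tau_\alpha))$ with $b<d$, each labelled by its dimension. The points of dimension $r$ correspond to the finite bars $[b,d)$ in the unique interval decomposition of $s\mapsto\Hgr_r(f^{-1}(-\infty,s])$. We discuss only finite points; as usual, the others can be made finite by coning off $K$.

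The pairs are found by a decomposition $R=DV$ of the boundary matrix, with $V$ invertible and upper triangular and with the lowest non-zero entries of the columns of $R$ in distinct rows~\cite{vineyards}. For any such decomposition, the chain $v_\alpha=V[\cdot,\tau_\alpha]$ has last simplex $\tau_\alpha$, and $\partial v_\alpha$ has last simplex $\sigma_\alpha$. The boundaries of the death simplices are linearly independent. The boundary of any other simplex is a combination of the boundaries of earlier death simplices. The standard, or \emph{lazy}, reduction adds only non-zero reduced columns, so its chains $v_\alpha$ are supported on death simplices.

\paragraph{Duality.}
Reducing the anti-transposed matrix, $R^\bot=D^\bot V^\bot$, gives the same pairs~\cite{dualities}. The cochain $V^\bot[\cdot,\sigma_\alpha]$ has first simplex $\sigma_\alpha$, and its coboundary has first simplex $\tau_\alpha$.

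\paragraph{Matchings.}
A \emph{matching} selects distinct pairs $(\sigma_i,\tau_i)$, $1\le i\le k$, with points $p_i=(b_i,d_i)$, $b_i<d_i$. It gives them targets $q_i=(b_i',d_i')$, $b_i'\le d_i'$. We call the $2k$ selected simplices \emph{ends}, denote their set by $E$, and put
\[
a(\sigma_i)=b_i',\qquad a(\tau_i)=d_i',\qquad \Delta=\max_{e\in E}|a(e)-f(e)|.
\]
When only the targets and their dimensions are fixed, the loss of a monotone function $h$ is
\begin{equation}\label{eq:loss}
\loss(h)=\min\sum_{i=1}^k\|p_i-q_i\|_2^2 .
\end{equation}
In the minimum, each $p_i$ is a point of the diagonal or a point of $\Dgm(h)$ of the right dimension, and no point of $\Dgm(h)$ is used more often than its multiplicity.

\section{Exact Steps}

\begin{definition}
A monotone function $g$ is an \emph{exact step} for a matching if, for every $t\in[0,1]$, the diagram of $f_t=(1-t)f+tg$ contains, with multiplicity, those of the points $(1-t)p_i+tq_i$ that are off the diagonal. The step is \emph{tight} if $\|g-f\|_\infty=\Delta$.
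\end{definition}

As in~\cite{NM}, nothing is required of the unselected points. No exact step is shorter than a tight one.

\begin{lemma}\label{lem:rigid}
Let $g$ be an exact step. For every end $e$ there is a simplex $\rho$ with $f(\rho)=f(e)$ and $g(\rho)=a(e)$. In particular, $\|g-f\|_\infty\ge\Delta$. If $\sigma_i$ and $\tau_i$ are the only simplices with values $b_i$ and $d_i$, then they are paired in $f_t$ for all but finitely many $t$.
\end{lemma}
\begin{proof}
For $t<1$, the number $(1-t)f(e)+ta(e)$ is a coordinate of a point of $\Dgm(f_t)$, so it equals $f_t(\rho)$ for some $\rho$. Two different affine functions of $t$ agree at most once. Hence, for all but finitely many $t$, every such $\rho$ has $f(\rho)=f(e)$ and $g(\rho)=a(e)$. All the claims follow.
\end{proof}

\subsection{Witnesses}

\begin{definition}
A \emph{witness} for a pair $(\sigma,\tau)$ is a chain $x$ together with a cochain $c$, such that $\tau$ is the last simplex of $x$ and the first of $\delta c$, while $\sigma$ is the last simplex of $\partial x$ and the first of $c$.
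\end{definition}

The columns $V[\cdot,\tau]$ and $V^\bot[\cdot,\sigma]$ of any reductions form a witness. Choose a witness $(x_i,c_i)$ for each selected pair, and attach two sets to every end:
\[
X^-(\sigma_i)=\supp\partial x_i,\quad X^+(\sigma_i)=\supp c_i,\qquad
X^-(\tau_i)=\supp x_i,\quad X^+(\tau_i)=\supp\delta c_i .
\]
A function $h$ \emph{certifies} a vector $y\in\RR^E$ if
\begin{equation}\label{eq:certify}
h\le y(e)\ \text{on }X^-(e)\quad\text{and}\quad h\ge y(e)\ \text{on }X^+(e),\qquad\text{for all }e\in E.
\end{equation}
For example, $f$ certifies its restriction $f|_E$. The next lemma is an instance of the standard fact that a retract of a module is a direct summand.

\begin{lemma}\label{lem:certify}
If a monotone $h$ certifies $y$, then $\Dgm(h)$ contains, with multiplicity, all the points $(y(\sigma_i),y(\tau_i))$ with $y(\sigma_i)<y(\tau_i)$.
\end{lemma}
\begin{proof}
Fix $b<d$ and $r$. Let $J$ index the selected pairs of dimension $r$ with $(y(\sigma_i),y(\tau_i))=(b,d)$. Write $K_s=h^{-1}(-\infty,s]$, and let $I$ be the interval module on $[b,d)$.

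For $j\in J$, the cycle $\partial x_j$ lies in $K_b$ and bounds in $K_d$. These cycles define a morphism $I^J\to\Hgr_r(K_\bullet)$. For $i\in J$, the cochain $c_i$ is a cocycle on $K_s$ when $s<d$, and is zero on $K_s$ when $s<b$. Evaluating these cochains defines a morphism $\Hgr_r(K_\bullet)\to I^J$.

The composition has the matrix $(c_i(\partial x_j))$. Its entries vanish when $\sigma_j<\sigma_i$, and its diagonal entries are $c_i[\sigma_i]\cdot\partial x_i[\sigma_i]\neq0$. So it is invertible, and $I^J$ is a direct summand of $\Hgr_r(K_\bullet)$.
\end{proof}

To solve~\eqref{eq:certify} for $y=a$, define
\begin{align*}
\underline a(\rho)&=\max\{a(e)\mid \rho\text{ has a face in }X^+(e)\},\\
\overline a(\rho)&=\min\{a(e)\mid \rho\text{ is a face of a simplex in }X^-(e)\},
\end{align*}
with $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. Our step is
\begin{equation}\label{eq:step}
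g=\min\{\max\{f,\underline a\},\overline a\}.
\end{equation}
Write $e\to e'$ if some simplex of $X^+(e)$ is a face of some simplex of $X^-(e')$. This implies $e\le e'$ and $\dim e\le\dim e'$.

\begin{theorem}\label{thm:step}
Some monotone function certifies $a$ if and only if
\begin{equation}\label{eq:compatible}
a(e)\le a(e')\quad\text{whenever}\quad e\to e'.
\end{equation}
In this case \eqref{eq:step} is a tight exact step. Testing the condition and computing the step take time linear in the total size of the witnesses and of the Hasse diagram of $K$.
\end{theorem}
\begin{proof}
A monotone $h$ certifies $a$ if and only if $\underline a\le h\le\overline a$, and \eqref{eq:compatible} says precisely that $\underline a\le\overline a$. Suppose it holds. Both bounds are monotone, so $g$ is monotone. It lies between them, so it certifies $a$. The inequalities~\eqref{eq:certify} are linear in $(h,y)$. Therefore $f_t$ certifies $(1-t)f|_E+ta$, and $g$ is exact by Lemma~\ref{lem:certify}.

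If $g(\rho)>f(\rho)$, then $g(\rho)=a(e)$ for an end $e$ such that $\rho$ has a face in $X^+(e)$. Then $f(\rho)\ge f(e)$, so $g(\rho)-f(\rho)\le\Delta$. The case $g(\rho)<f(\rho)$ is symmetric. By Lemma~\ref{lem:rigid}, $g$ is tight.

To compute $\underline a$ and $\overline a$, write the targets on the sets $X^\pm(e)$, and pass once up and once down the Hasse diagram.
\end{proof}

\subsection{Singleton Loss}

With one pair, the only relation between different ends is $\sigma\to\tau$, and \eqref{eq:compatible} reads $b'\le d'$.

\begin{corollary}\label{cor:singleton}
A single point, of any multiplicity, has a tight exact step to any target. Given the columns $V[\cdot,\tau]$, $R[\cdot,\tau]$, $V^\bot[\cdot,\sigma]$, $R^\bot[\cdot,\sigma]$ of arbitrary reductions, the step is computed in linear time.
\end{corollary}

These columns of $R$ and $R^\bot$ are non-zero, so clearing~\cite{clearing} does not skip them. The matrices $U=V^{-1}$ and $U^\bot=(V^\bot)^{-1}$, which~\cite{NM} uses to increase a death or decrease a birth, are not needed.

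\begin{remark*}
Moving the two critical sets of~\cite{NM} at once can miss the target. Take a path with vertices $o,u,v$ at values $0,2,3$ and edges $ou,uv$ at values $5,6$. Match the point $(3,6)$ to $(1,4)$. The critical sets are $\{v\}$ and $\{uv\}$, and moving them gives the points $(2,4)$ and $(1,5)$. To reach the target that way, one has to update the reduction between the two moves. Step~\eqref{eq:step} also lowers $u$ to $1$, and gives $(1,4)$ and $(1,5)$.
\end{remark*}

\begin{remark*}
For a lower-star filtration, the step can be taken on the vertices. Replace $X^-(e)$ by all the vertices of its simplices, and $X^+(e)$ by one highest vertex of each of its simplices. The inequalities~\eqref{eq:certify} on the new sets imply those on the old. They can conflict only at a vertex in both $X^+(\tau)$ and $X^-(\sigma)$, whose value would be at least $d$ and at most $b$. There is no such vertex, so we can clamp the vertex values and interpolate them linearly.
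\end{remark*}

\section{Many Points}

\subsection{Admissible Matchings}

For pairs $\alpha$ and $\beta$ with $\sigma_\alpha<\sigma_\beta$, we write $\alpha\prec\beta$ if $\tau_\alpha<\tau_\beta$. Otherwise the pairs are \emph{nested}, and we write $\beta\subset\alpha$. An \emph{inversion} of a matching consists of two ends $e<e'$ with $a(e)>a(e')$. They necessarily belong to different pairs.

\begin{definition}\label{def:admissible}
Let $e<e'$ be an inversion, with $e$ in pair $i$ and $e'$ in pair $j$. It is \emph{harmless} in the following cases:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $\dim e>\dim e'$;
\item $\dim e=\dim e'$, $e=\sigma_i$, and $e'=\tau_j$;
\item $\dim e=\dim e'$, both ends are births or both are deaths, $i\prec j$, and the two remaining ends of $i$ and $j$ do not form an inversion;
\item $e=\sigma_i$ is a vertex, $e'=\tau_j$, and $j\prec i$.
\end{enumerate}
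A matching is \emph{admissible} if all its inversions are harmless.
\end{definition}

If the $2k$ coordinates of the $p_i$ are distinct, admissibility depends only on the points, their dimensions, and their targets.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every admissible matching has a tight exact step, which can be computed in $\bigO(n^3)$ time.
\item Let points $p_1,\dots,p_k$ with $2k$ distinct coordinates be given, together with dimensions and targets. If these data are not admissible, then there is a monotone function on a simplicial complex whose diagram contains all the $p_i$ and for which no exact step exists.
\end{enumerate}
\end{theorem}

\subsection{Sufficiency}

We look for witnesses that satisfy~\eqref{eq:compatible}. Fix $r$, and let $P$ be the set of all pairs of dimension $r$, including those of zero persistence. Write $q\ll q'$ if both coordinates of $q$ are strictly smaller than those of $q'$. An assignment of points $q_\alpha=(b'_\alpha,d'_\alpha)\in\RR^2$ to some of the pairs in $P$ is \emph{consistent} if
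\begin{enumerate}[label=(C\arabic*)]
\item $\beta\subset\alpha$ implies $b'_\alpha\le b'_\beta$ and $d'_\beta\le d'_\alpha$;
\item $\sigma_\alpha<\sigma_\beta$ excludes $q_\beta\ll q_\alpha$.
\end{enumerate}
The targets of an admissible matching are consistent, because a violation of either condition gives an inversion between two births or two deaths that fails (H3).

We first give auxiliary targets to the unselected pairs. They serve only to choose the witnesses, and may lie below the diagonal.

\begin{lemma}[Extension]\label{lem:extend}
A consistent assignment extends to a consistent assignment on all of $P$, in $\bigO(n^2)$ time.
\end{lemma}
\begin{proof}
We add one pair $\alpha$ at a time, keeping all coordinates in a fixed interval $[-N,N]$. Let $\kappa$ range over the assigned pairs with $\kappa\subset\alpha$, and $\lambda$ over those with $\alpha\subset\lambda$. Condition (C1) asks that $q_\alpha$ lie in the box $[b^-,b^+]\times[d^-,d^+]$, where
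\[
b^-=\max_\lambda b'_\lambda,\qquad b^+=\min_\kappa b'_\kappa,\qquad
d^-=\max_\kappa d'_\kappa,\qquad d^+=\min_\lambda d'_\lambda .
\]
Here an empty maximum is $-N$ and an empty minimum is $N$. The box is non-empty by (C1), since every $\kappa$ is nested in every $\lambda$. Condition (C2) asks that $q_\alpha$ avoid the open sets
\[
\Lambda=\bigcup_{\sigma_\beta<\sigma_\alpha}\{q\mid q\ll q_\beta\},\qquad
\Gamma=\bigcup_{\sigma_\alpha<\sigma_\gamma}\{q\mid q_\gamma\ll q\},
\]
where $\beta$ and $\gamma$ range over assigned pairs. These sets are disjoint by (C2).

The corner $(b^+,d^+)$ is not in $\Lambda$. Indeed, suppose $(b^+,d^+)\ll q_\beta$. Both coordinates are then less than $N$, so $b^+=b'_\kappa$ and $d^+=d'_\lambda\ge d'_\kappa$ for some $\kappa$ and $\lambda$. This gives $q_\kappa\ll q_\beta$ with $\sigma_\beta<\sigma_\alpha<\sigma_\kappa$, against (C2). Similarly, the corner $(b^-,d^-)$ is not in $\Gamma$. Otherwise $b^-=b'_\lambda$ and $d^-=d'_\kappa\le d'_\lambda$ for some $\kappa$ and $\lambda$, and $q_\gamma\ll q_\lambda$ with $\sigma_\lambda<\sigma_\alpha<\sigma_\gamma$.

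Walk from $(b^-,d^-)$ to $(b^+,d^+)$ along the bottom and right sides of the box. Let $q_\alpha$ be the first point outside $\Lambda$. It is either the starting corner or a limit of points of $\Lambda$, and in both cases it is outside $\Gamma$. Its coordinates are $\pm N$ or coordinates already assigned, and it is found with $\bigO(n)$ comparisons.
\end{proof}

Call a family of chains $(x_\alpha)_{\alpha\in P}$ \emph{reduced} if each $x_\alpha$ is supported on death simplices, its last simplex is $\tau_\alpha$, and the last simplex of $\partial x_\alpha$ is $\sigma_\alpha$. The lazy reduction gives one such family. A reduced family defines two square matrices,
\[
A[\beta,\alpha]=x_\alpha[\tau_\beta],\qquad B[\beta,\alpha]=\partial x_\alpha[\sigma_\beta].
\]
Both have non-zero diagonals. Matrix $A$ is triangular in the order of the deaths, and $B$ in the order of the births. We can make them respect the order of the targets as well.

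\begin{lemma}[Adapted chains]\label{lem:adapted}
Given a consistent assignment on $P$, one can compute in $\bigO(n^3)$ time a reduced family such that
\begin{equation}\label{eq:adapted}
A[\beta,\alpha]\ne0\implies d'_\beta\le d'_\alpha,\qquad
B[\beta,\alpha]\ne0\implies b'_\beta\le b'_\alpha .
\end{equation}
The same implications hold for $A^{-1}$ and $B^{-1}$.
\end{lemma}
\begin{proof}
We process the pairs in the order of their deaths. For the pair $\alpha$, start with the chain $x=v_\alpha$ of the lazy reduction and run two loops.

While some $\beta$ has $x[\tau_\beta]\ne0$ and $d'_\beta>d'_\alpha$, take the one whose $\tau_\beta$ is last. We have $\tau_\beta<\tau_\alpha$, and (C1) excludes $\beta\subset\alpha$, so $\beta\prec\alpha$. Subtract from $x$ the multiple of $x_\beta$ that cancels $\tau_\beta$. The last simplices of $x$ and $\partial x$ stay the same. No coefficient after $\tau_\beta$ changes, so the loop ends within $|P|$ rounds. Now $x$ satisfies the first implication.

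While some $\beta$ has $\partial x[\sigma_\beta]\ne0$ and $b'_\beta>b'_\alpha$, take the one whose $\sigma_\beta$ is last. We have $\sigma_\beta<\sigma_\alpha$, and (C1) excludes $\alpha\subset\beta$. So again $\beta\prec\alpha$, and $x_\beta$ is already known. Subtract the multiple of $x_\beta$ that cancels $\sigma_\beta$ in $\partial x$. As before, the last simplices stay the same, and the loop ends within $|P|$ rounds.

The second loop does not undo the first. By (C2), $b'_\beta>b'_\alpha$ forces $d'_\beta\le d'_\alpha$. Hence every $\tau_\gamma$ in the support of $x_\beta$ has $d'_\gamma\le d'_\beta\le d'_\alpha$. We set $x_\alpha=x$. Each round costs $\bigO(n)$, which gives the time bound.

The matrices that satisfy one of the implications in~\eqref{eq:adapted} form an algebra containing the identity. The inverse of a matrix is a polynomial in it, so the last claim follows.
\end{proof}

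\begin{lemma}[Dual cochains]\label{lem:dual}
For a reduced family, let $c_\alpha$ be the cochain with $c_\alpha[\sigma_\beta]=B^{-1}[\alpha,\beta]$ for $\beta\in P$, and zero elsewhere. Then $\delta c_\alpha[\tau_\beta]=A^{-1}[\alpha,\beta]$, and $(x_\alpha,c_\alpha)$ is a witness for $\alpha$.
\end{lemma}
\begin{proof}
The matrix with entries $c_\alpha(\partial x_\gamma)$ is $B^{-1}B$, the identity. Since $x_\gamma$ is supported on death simplices, these entries also equal $\sum_\beta\delta c_\alpha[\tau_\beta]\,A[\beta,\gamma]$. This proves the formula. By triangularity, the first simplex of $c_\alpha$ is $\sigma_\alpha$, and the first death simplex in $\delta c_\alpha$ is $\tau_\alpha$. The boundary of any $(r+1)$-simplex before $\tau_\alpha$ is a combination of the boundaries of death simplices before $\tau_\alpha$, so $\delta c_\alpha$ vanishes on that simplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
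Apply Lemmas~\ref{lem:extend}--\ref{lem:dual} in every dimension, and keep the witnesses of the selected pairs. There are at most $n$ pairs altogether, so this takes $\bigO(n^3)$ time. By Theorem~\ref{thm:step}, it remains to show that no harmless inversion has $e\to e'$.

In case (H1) the dimensions exclude it. In cases (H2) and (H3), the sets $X^+(e)$ and $X^-(e')$ would have to share a simplex. In case (H2) they do not, since the first consists of birth simplices and the second of death simplices. In case (H3) with two births, a shared simplex is some $\sigma_\beta$ with $B^{-1}[i,\beta]\neq0$ and $B[\beta,j]\ne0$. Then $b'_i\le b'_\beta\le b'_j$, so there is no inversion. With two deaths, it is some $\tau_\beta$ with $A^{-1}[i,\beta]\ne0$ and $A[\beta,j]\ne0$, and likewise $d'_i\le d'_\beta\le d'_j$.

In case (H4), let $Y$ be the subcomplex formed by the simplices of $x_j$ and their faces. Since $\tau_j<\tau_i$, the coboundary $\delta c_i$ vanishes on $Y$. So the $0$-cochain $c_i$ is constant on each component of $Y$. The part of $x_j$ in one component is a non-zero chain of death simplices, and therefore has non-zero boundary. Hence the component contains a simplex of $\partial x_j$, and with it a vertex $v\le\sigma_j<\sigma_i$. As $c_i[v]=0$, the cochain $c_i$ vanishes on all of $Y$. Thus $\sigma_i\not\to\tau_j$.
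\end{proof}

When only deaths move, the lazy reduction needs no adaptation, and the heuristic of~\cite{NM} turns out to be exact.

\begin{corollary}\label{cor:lazy}
Suppose that an admissible matching has $b_i'=b_i$ for all $i$, and let $V$ and $U=V^{-1}$ come from the lazy reduction. Lower to $d'_i$ the simplices of $V[\cdot,\tau_i]$ and their faces, where they exceed it. Raise to $d'_i$ the simplices of $U[\tau_i,\cdot]$ and their cofaces, where they are below it. If a simplex receives several values, take the farthest. The result is a tight exact step.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:dual} to the family $(v_\alpha)$. The cochain $c_i$ evaluates to one on $R[\cdot,\tau_i]$ and to zero on the other columns of $R$. So $D=RU$ gives $\delta c_i=U[\tau_i,\cdot]$. Cases (H1), (H2), and (H4) above hold for any reduced family, and no two births form an inversion.

By~\cite[Lemma~1]{NM}, if $U[\rho,\rho']\neq0$ or $V[\rho,\rho']\neq0$, then $\low R[\cdot,\rho']\le\low R[\cdot,\rho]$, where $\low$ denotes the last simplex of a column. A simplex $\rho$ shared by $U[\tau_i,\cdot]$ and $V[\cdot,\tau_j]$ therefore has $\sigma_j\le\low R[\cdot,\rho]\le\sigma_i$, which excludes $i\prec j$. So \eqref{eq:compatible} holds. Finally, $f$ already satisfies the inequalities of the births, so the procedure computes~\eqref{eq:step}.
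\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose $\eps>0$ smaller than every gap between the $2k$ coordinates. The \emph{basic piece} for a point $(b,d)$ of dimension $r$ is an $(r+1)$-simplex with value $d$, in which one facet has value $b$ and all other proper faces have value $b-\eps$. Its diagram contains $(b,d)$.

Let $e<e'$, in pairs $i$ and $j$, be an inversion that is not harmless. We realize the points other than $p_i$ and $p_j$ by disjoint basic pieces, and build one more component for these two. Suppose that $g$ is an exact step.

In the first two cases, each of the four ends of $i$ and $j$ is the only simplex with its value. By Lemma~\ref{lem:rigid}, we can then pick $t$ close to $1$ such that both pairs are pairs of $f_t$, and such that $f_t$ reverses every inversion among the four ends. We use the fact that, in any positive dimension, the earliest simplex of a component is paired with its last facet, since its column needs no reduction.

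\smallskip\noindent\emph{Case 1: $e=\tau_i$ and $e'=\sigma_j$ have the same dimension.}
Take a simplex $\tau_j$, let $\tau_i$ and $\sigma_j$ be two of its facets, and let $\sigma_i=\tau_i\cap\sigma_j$. Give these four simplices their prescribed values, $b_i<d_i<b_j<d_j$. The remaining faces are those that do not contain $\sigma_i$. They form a cone, and we give them the value $b_i-\eps$. Adding $\sigma_i,\tau_i$ and then $\sigma_j,\tau_j$ amounts to two elementary expansions, so the pairs are as required. In $f_t$, the simplex $\tau_j$ is paired with its last facet. But $\sigma_j$ comes before $\tau_i$ in $f_t$, a contradiction.

\smallskip\noindent\emph{Case 2: $e$ and $e'$ are two births or two deaths of the same dimension.}
Rename the two pairs $1$ and $2$, so that $b_1<b_2$. Since (H3) fails, either $2\subset1$, or $1\prec2$ and both the births and the deaths are inverted. Let $\sigma_1$ and $\sigma_2$ be two facets of a simplex $\tau_2$. Glue a simplex $\tau_1$ of the same dimension to $\tau_2$, along $\sigma_2$ if $2\subset1$ and along $\sigma_1$ if $1\prec2$. Give the four ends their values, and all other faces the value $b_1-\eps$. Reducing the two columns shows that $(\sigma_1,\tau_1)$ and $(\sigma_2,\tau_2)$ are pairs of $f$.

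If $2\subset1$, then $\sigma_1$ is not a facet of $\tau_1$. So in $f_t$ the simplex $\tau_2$ must precede $\tau_1$, and $\sigma_2$ must be its last facet. Then neither the deaths nor the births are inverted, a contradiction. If $1\prec2$, then in $f_t$ the simplex $\tau_2$ precedes $\tau_1$, and $\sigma_2$ precedes $\sigma_1$. So $\tau_2$ is not paired with $\sigma_2$, again a contradiction.

\smallskip\noindent\emph{Case 3: $\dim e<\dim e'$.}
We build a complex in which $e$ is a face of $e'$, and each of the two is the only simplex with its value. Lemma~\ref{lem:rigid} then gives $a(e)=g(e)\le g(e')=a(e')$, a contradiction.

Let $G_i$ be the basic piece for $p_i$. If $e'=\sigma_j$, let $G_j$ be the basic piece for $p_j$. If $e'=\tau_j$, let $G_j$ be a simplex $\tau_j$, of value $d_j$, with a triangulated collar $\partial\tau_j\times[0,1]$ attached to its boundary. The free end of the collar gets the value $b_j$, and the rest of the collar gets $d_j-\eps$. When $p_j$ has dimension zero, the free end consists of two vertices, and we lower one of them, $o$, to $b_j-\eps$. In every case the diagram of $G_j$ contains $p_j$, and all proper faces of $e'$ have the value $s_0=f(e')-\eps>f(e)$.

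Identify the closed simplex $e$ of $G_i$ with a face of $e'$, keeping the values it has in $G_i$. If $p_j$ has dimension zero, use the endpoint of $e'$ on the side of $o$. The resulting function is monotone. Below $s_0$, its sublevel sets are disjoint unions of those of $G_i$ and $G_j$. From $s_0$ on, they are unions along a contractible set. By the Mayer--Vietoris sequence, the points of positive dimension are unaffected.

Suppose that $p_i$ has dimension zero. If $d_i<f(e')$, its class dies before the two pieces meet. Otherwise $e=\sigma_i$, and $b_i<b_j$: this is clear if $e'=\sigma_j$, and follows from the failure of (H4) if $e'=\tau_j$. Then all other vertices of $G_j$ are younger than $\sigma_i$, whose class survives until $d_i$.

Suppose that $p_j$ has dimension zero. Then $G_j$ is a path of three edges with $\tau_j$ in the middle. The side opposite to $o$ appears at $b_j$ and remains a separate component until $d_j$, when it joins the older vertex $o$. So the diagram always contains both $p_i$ and $p_j$.

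\smallskip
The inversions not covered by the three cases satisfy (H1) or (H2).
\end{proof}

\subsection{Hardness}

A matching that is not admissible may still have an exact step on a particular complex, and Theorem~\ref{thm:step} finds one if the witnesses are chosen well. The choice is hard even when there is a single inversion and both points move toward the diagonal.

\begin{theorem}\label{thm:hard}
Fix a coefficient field. From a formula in conjunctive normal form and an integer $N\ge2$, one can construct in polynomial time a monotone function $f$ on a $2$-dimensional complex and a matching of two points of dimension one, with $\Delta=2$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if the formula is satisfiable, there is a tight exact step;
\item if it is not, no monotone $h$ with $\|h-f\|_\infty\le N$ has both targets in its diagram.
\end{enumerate}
Hence deciding whether a tight exact step exists is NP-hard for two points. It is also NP-hard to decide whether a given function fails to be a local minimum of the loss~\eqref{eq:loss} with two targets.
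\end{theorem}
\begin{proof}
Let the formula have $\nu$ variables and $m$ non-empty clauses, none of which contains a variable twice.

\smallskip\noindent\emph{The complex.}
Let $\Sigma$ be a triangulated sphere with $m+1$ holes, bounded by disjoint circles $z,\gamma_1,\dots,\gamma_m$. Choose a triangle $\tau_1$ and an edge $uu'$ of $\Sigma$. Take a disjoint path $W$ with vertices $w_0,\dots,w_\nu$. If variable $l$ occurs in clause $j$, add the cone over $\gamma_j$ with apex $w_l$. We call this cone a \emph{disk}. The disk and its edges at $w_l$ are \emph{positive} or \emph{negative} according to the sign of the occurrence. Add a positive edge $w_0u$, a negative edge $\sigma_2=w_0u'$, and the triangle $\tau_2=w_0uu'$.

Let $G^+$ be the graph formed by the $1$-skeleton of $\Sigma$, the path $W$, and the positive edges. Define $G^-$ in the same way with the negative edges. We complete $K$ by adding cones $C^+$ and $C^-$ over these graphs, with two new apexes. The values of $f$ are as follows.
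\[
\begin{array}{r|l}
-6N & \text{the circle } z\\
-3N & \text{the rest of }\Sigma\text{ except }\tau_1,\text{ the vertices }w_l,\text{ and the edge }w_0u\\
-1 & \sigma_2\\
0 & \text{the remaining simplices of the disks}\\
1 & \tau_1\\
3N & \text{the edges of }W\text{ and the remaining simplices of }C^+\text{ and }C^-\\
6N & \tau_2
\end{array}
\]

Let $\varphi$ be the $1$-cochain that is zero on $C^+$ and, on $C^-$, is the coboundary of the indicator function of the vertices of $W$. The two definitions agree on $C^+\cap C^-$, which is the disjoint union of $W$ and the $1$-skeleton of $\Sigma$. Every triangle other than $\tau_2$ has all its edges in one of the two cones. So $\delta\varphi$ is supported on $\tau_2$, where it equals $\pm1$.

The union $C^+\cup C^-$ contains every edge of $K$, and its first homology has dimension one, because the intersection has two components. It follows that $\Hgr_1(K\setminus\{\tau_2\})$ has dimension one, and that a cycle is non-zero in it exactly when $\varphi$ is non-zero on the cycle.

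\smallskip\noindent\emph{The two points.}
Let $h$ be monotone with $\|h-f\|_\infty\le N$. Its sublevel set at $-5N$ is the circle $z$. So exactly one point of dimension one is born by $-5N$. It dies at the first value $d(h)$ at which $z$ bounds. The sublevel set at $4N$ is $K\setminus\{\tau_2\}$. So exactly one point of dimension one dies after $4N$. It is born at the first value $b(h)$ at which there is a cycle with $\varphi\ne0$. The cycle $\partial\tau_2$ shows that $b(h)\le N-1$.

Consider a chain with boundary $z$ that is supported on $\Sigma$ and the disks. With coherent orientations, its coefficients are constant on $\Sigma$ and on each disk, because their interior edges must cancel. The constant on $\Sigma$ is non-zero. So the chain contains all of $\Sigma$ and, to cancel the circles $\gamma_j$, at least one whole disk for each clause. Conversely, $\Sigma$ with one disk for each clause has boundary $z$. Hence $d(f)=1$. Also $b(f)=-1$, since $\varphi$ vanishes on all edges of smaller value. We match
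\[
p_1=(-6N,1)\ \text{ to }\ q_1=(-6N,-1),\qquad p_2=(-1,6N)\ \text{ to }\ q_2=(1,6N).
\]
The pairs are $(\sigma_1,\tau_1)$, where $\sigma_1$ is the last edge of $z$, and $(\sigma_2,\tau_2)$. The only inversion is $\sigma_2<\tau_1$.

\smallskip\noindent\emph{Proof of (i).}
Fix a satisfying assignment. Let $x_1$ consist of $\Sigma$ and, for each clause, the disk of one true literal. Complete it to a witness by the cochain $V^\bot[\cdot,\sigma_1]$. Let $x_2=\tau_2$ and $c_2=\varphi-\delta\chi$, where $\chi$ is the indicator function of the vertices $w_l$, $l\ge1$, of the false variables. The cochain $c_2$ vanishes on $\Sigma$, on $w_0u$, and on the disk of every true literal. It is non-zero on $\sigma_2$, and $\delta c_2=\delta\varphi$. So $(x_2,c_2)$ is a witness and $\sigma_2\not\to\tau_1$. Theorem~\ref{thm:step} gives a tight exact step.

\smallskip\noindent\emph{Proof of (ii).}
If $\Dgm(h)$ contains both targets, then $d(h)=-1<1=b(h)$. We show that $d(h)<b(h)$ implies satisfiability. The sublevel set $Y$ of $h$ at $d(h)<N-1$ contains no simplex with $f\ge3N$. As $z$ bounds in $Y$, this set contains $\Sigma$ and a disk for each clause. If it contained a positive and a negative disk with the same apex, it would contain a cycle made of a positive edge, a negative edge, and a path in $\Sigma$. On that cycle $\varphi=\pm1$, which contradicts $d(h)<b(h)$. So the literals of the disks in $Y$ can all be made true.

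\smallskip\noindent\emph{Local minima.}
Let $f_0$ be obtained from $f$ by changing the values $\pm1$ to $0$. Then $\loss(f_0)=2$. If the formula is satisfiable, the same order and the same witnesses give an exact step from $f_0$, along which the loss is at most $2(1-t)^2$.

If it is not, every monotone $h$ near $f_0$ has $b(h)\le d(h)$. The other points of dimension one are born at $-4N$ or later and die by $4N$. Matching a target to one of them, to the diagonal, or to the wrong one of our two points costs more than $2$. The remaining matching costs at least
\[
(d(h)+1)^2+(1-b(h))^2\ge\tfrac12\,\bigl(2+d(h)-b(h)\bigr)^2\ge2 .
\]
So $f_0$ is a local minimum exactly when the formula is unsatisfiable.
\end{proof}

\subsection{Combined Loss}

Given an arbitrary matching, we can still find the best step that a given choice of witnesses certifies. By Theorem~\ref{thm:step}, the vectors that can be certified form the convex cone
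\[
\mathcal C=\{y\in\RR^E\mid y(e)\le y(e')\text{ whenever }e\to e'\},
\]
which contains $f|_E$. Let $a^*$ be the Euclidean projection of $a$ onto $\mathcal C$. Computing it is an isotonic regression~\cite{BBBB} in $2k$ variables. Since $\sigma_i\to\tau_i$, the vector $a^*$ again describes targets on or above the diagonal. We call the step~\eqref{eq:step} for $a^*$ the \emph{projected step}. On surfaces, the idea of optimizing over a convex set of functions with controlled topology appears in the work of Bauer, Lange, and Wardetzky~\cite{BLW}.

To minimize~\eqref{eq:loss}, we repeat the following round.
\begin{enumerate}
\item Find points $p_i$ that attain the minimum in~\eqref{eq:loss}, and select those off the diagonal.
\item Choose any witnesses for their pairs, and compute $a^*$.
\item Stop if $a^*=f|_E$. Otherwise replace $f$ by the projected step.
\end{enumerate}

\begin{theorem}\label{thm:combined}
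For any matching, any witnesses, and all $t\in[0,1]$, the projected step satisfies
\[
\|f_t|_E-a\|_2^2\le\|f|_E-a\|_2^2-t(2-t)\,\|a^*-f|_E\|_2^2 .
\]
The number of steps taken by the iteration is at most the number of partitions of a set of $2k$ elements. When it stops, $f$ minimizes $\|h|_E-a\|_2$ among all functions $h$ that are non-decreasing along the current order of the simplices. If the values of the ends are then distinct, all selected points are at their targets.
\end{theorem}
\begin{proof}
Put $y=f|_E$. Every end $e$ belongs to both $X^-(e)$ and $X^+(e)$, so $f_t|_E=(1-t)y+ta^*$. Therefore
\[
\|y-a\|_2^2-\|f_t|_E-a\|_2^2=t(2-t)\|y-a^*\|_2^2+2t\,\langle y-a^*,a^*-a\rangle .
\]
The inner product is non-negative, because $a^*$ is the projection of $a$ onto a convex set containing $y$. This proves the inequality.

In a given round, let $\ell$ be the sum of $\|a^*-a\|_2^2$ and of the squared distances from the unselected targets to the diagonal. If the round takes a step to $g$, then $\loss(g)\le\ell<\loss(f)$, by exactness and by the inequality. So $\ell$ decreases strictly from one step to the next.

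A small shift of a whole level set of $a^*$ stays in $\mathcal C$. Hence the value of $a^*$ on each of its level sets is the mean of $a$ there. Partition the $2k$ target coordinates into these level sets and the classes $\{b'_i,d'_i\}$ of the unselected targets. Then $\ell$ is the sum of the squared deviations from the means of the classes. It depends only on the partition, so no partition occurs in two steps.

A function $h$ that is non-decreasing along the order has $h|_E\in\mathcal C$, which gives the claim of minimality. If the values of the ends are distinct, then $y$ is an interior point of $\mathcal C$, and $a^*=y$ forces $a=y$.
\end{proof}

\section{Conclusion}

One point can always be brought to its target in a single step. Several points with distinct coordinates can be brought to theirs on every complex exactly when the matching is admissible. Outside this class the answer depends on the complex, and finding a tight step is NP-hard. Several questions remain.

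\paragraph{Ties.}
Part (i) of Theorem~\ref{thm:main} allows tied values, but admissibility then depends on how the ties are broken. We prove necessity only for distinct coordinates.

\paragraph{Other inversions.}
Theorem~\ref{thm:hard} uses a birth that overtakes a death in dimension one. We do not know the complexity of finding a tight step for two nested bars, or for a fixed number of points of dimension zero.

\paragraph{Convergence.}
The bound in Theorem~\ref{thm:combined} is independent of the complex, but it grows quickly with $k$. The theorem also gives optimality for only one order of the tied simplices. By Theorem~\ref{thm:hard}, no polynomial-time stopping rule recognizes exactly the local minima, unless $\mathrm P=\mathrm{NP}$.

\paragraph{Practice.}
Our steps act on the values of the simplices, and, for one point, on the vertex values of a lower-star filtration. We have not run experiments. It remains to be seen how the projected step behaves when it is propagated back to other parameters.

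\end{document}
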